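\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\1{{\bf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the micro-macro limit on a junction\\ with two entry lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cardaliaguet: a follow-the-leader model on two roads which merge under a periodic traffic light converges, after scaling, to a conservation law with an explicit germ at the junction. The proof rests on an exact entropy inequality for the vehicles, obtained by giving them a fictitious length and measuring their overlap. A cut-off during the red phases turns it into an entropy inequality with a Dirac source, from which the germ can be read directly. No BV estimate, approximate Kato inequality or corrector is needed. The argument covers every period which is long at the microscopic scale and short at the macroscopic one, and initial data of unbounded variation.
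\end{abstract}

\section{Introduction}

\subsection{Foreword}

On a single road, the passage from the follow-the-leader system to the LWR conservation law is well understood \cite{DFR15, HR18a, HR18b}. At a junction the conservation law needs a coupling condition, and a microscopic model is a natural way to select one. This has been done for junctions of two roads (see \cite{FSZ18} and, for $(A,B)$-connections, the recent \cite{ACC26}) and for a bifurcation \cite{CF24}. The case of two roads merging into one is due to Cardaliaguet \cite{Ca25}. In that paper $O(\ep^{-1})$ vehicles are regulated by a traffic light of period $T=\ep^{-\alpha}$, with $\alpha\in(2/3,1)$. The limit is a conservation law whose junction condition is one of the germs found by Cardaliaguet, Forcadel and Monneau \cite{CFM24}. Our aim is to give a simpler proof of this result.

The proof in \cite{Ca25}, which is the only one we know of, compares the vehicles with the periodic correctors built in \cite{CFM24} for a generating subset of the germ. The comparison uses approximate Kato inequalities on a free road, on a stopped road and on the network. Their errors involve the total variation of the discrete solution. This quantity may increase at each switch of the light and is controlled through the regularizing effect of \cite{DFR15}. The restriction $\alpha>2/3$ comes from balancing these errors.

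Here the vehicles are not compared with any other solution. Let $f$ be the flux and set
\be\label{def.entropy}
\eta_c(p)=(p-c)^+,\qquad q_c(p)=f(p\vee c)-f(c),\qquad f^-(c)=\max_{p\geq c}f(p).
\ee
Glue the incoming Road $k$ to the outgoing road, call $\hat\rho^k$ the density on the resulting line, and let $\theta^k$ be the fraction of time during which Road $k$ has the green light. We prove that, in the limit,
\be\label{eq.key}
\partial_t\eta_c(\hat\rho^k)+\partial_x q_c(\hat\rho^k)\;\leq\;(1-\theta^k)f^-(c)\,\delta_{x=0},\qquad k=1,2.
\ee
The idea is as follows. When the light is green, the line is an ordinary road and no entropy is created at $x=0$. When it is red, the entropy created at $x=0$ is a difference of two values of $q_c$. Whatever happens at the junction, this is at most the oscillation of $q_c$, which equals $f^-(c)$. This crude bound is enough: together with the conservation of mass, two choices of $c$ in \eqref{eq.key} give the inequalities which define the germ (Lemma \ref{lem.germ}).

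To apply this idea to the vehicles, we need a discrete entropy inequality whose error does not involve the total variation. We give each vehicle the fictitious length $\ep/c$. The overlap between consecutive vehicles then represents $\eta_c$, and it satisfies an entropy inequality with no error at all (Proposition \ref{prop.overlap}).

The overlap inequality and the identification of the germ through \eqref{eq.key} are, to our knowledge, new. Both have antecedents. The former is an Eulerian version of the usual entropy inequality for monotone schemes, applied to the follow-the-leader model in Lagrangian coordinates by Holden and Risebro \cite{HR18b}. Entropy inequalities with a term concentrated at $x=0$ were used by Colombo and Goatin \cite{CG07} to describe flux constraints. Two auxiliary steps are adapted from \cite{Ca25} and proved in full below: the lower bound on the distance between vehicles, and the compactness argument.

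\medskip
{\bf Organization of the paper:} The remainder of this section describes the two models and states the theorem. Section \ref{sec.prelim} contains two elementary lemmas. The overlap inequality and the compactness of the densities are established in Section \ref{sec.line}. In Section \ref{sec.proof} we derive \eqref{eq.key} and conclude. Statements of \cite{Ca25} are numbered as in its arXiv version of September 2024.

\subsection{Notation and assumptions}

The incoming roads $\mathcal R^1$ and $\mathcal R^2$ are two copies of $(-\infty,0)$, and the outgoing road is $\mathcal R^0=(0,\infty)$. A function given on $\mathcal R^k$ is extended by zero to $\R$. We fix $\theta\in(0,1)$ and write $\theta^1=\theta$, $\theta^2=1-\theta$.

\medskip
{\bf Assumption (H).} The flux $f$ belongs to $C^2([0,\rho_{\max}])$, vanishes at $0$ and at $\rho_{\max}$, and satisfies $f''\leq-2\kappa$ for some $\kappa>0$.

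\medskip
We extend $f$ by zero to $[\rho_{\max},\infty)$. The velocity is $V(e)=ef(1/e)$ for $e>0$, with $V(\infty)=V_{\max}:=f'(0)$. It is continuous and nondecreasing, and vanishes for $e\leq e_{\min}:=1/\rho_{\max}$. The maps in \eqref{def.entropy} are Lipschitz continuous in $c,p\geq0$, and
\be\label{eq.osc}
-f(c)\leq q_c(p)\leq f^-(c)-f(c).
\ee

\subsection{The microscopic model}

The model is that of \cite{Ca25}. Vehicle $i\in\{1,\dots,N\}$ has a position $X^i(t)\in\R$ and a road label $r^i(t)$. The label is $0$ when $X^i(t)\geq0$, and keeps its initial value, $1$ or $2$, while $X^i(t)<0$. The leader $\sigma^i(t)$ of $i$ is the nearest vehicle $j$ such that $X^j(t)>X^i(t)$ and $r^j(t)\in\{r^i(t),0\}$. If there is none, we put $X^{\sigma^i(t)}(t)=\infty$.

The light has period $T$. Modulo $T$, it is green for Road 1 and red for Road 2 on $[0,\theta T)$, and the colors are exchanged on $[\theta T,T)$. We call these time intervals \emph{phases}. The right-most vehicle of a road is its \emph{head}, and the head of an incoming road is \emph{held} when its light is red. The dynamics is
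\be\label{eq.X}
\dot X^i(t)=\begin{cases}V(-X^i(t))&\text{if $i$ is held at time $t$,}\\ V(X^{\sigma^i(t)}(t)-X^i(t))&\text{otherwise.}\end{cases}
\ee
A solution is a family of Lipschitz continuous trajectories which satisfy \eqref{eq.X} a.e., and such that two vehicles on the same road never have the same position. The system is well posed \cite[Proposition 1.1]{Ca25}, but we only use the definition just given.

\subsection{The limit model}

The limit problem is
\be\label{eq.macro}
\begin{array}{ll}
\partial_t\rho^k+\partial_xf(\rho^k)=0&\text{in }(0,\infty)\times\mathcal R^k,\quad k=0,1,2,\\[2pt]
(\rho^0(t,0^+),\rho^1(t,0^-),\rho^2(t,0^-))\in\mathcal G\quad&\text{for a.e. }t>0.
\end{array}
\ee
The germ $\mathcal G$ is the set of $(p^0,p^1,p^2)\in[0,\rho_{\max}]^3$ such that
\be\label{def.G}
f(p^0)=f(p^1)+f(p^2),\qquad f(p^k)\leq\theta^k\max f,\qquad f^-(p^k)\geq\theta^kf^-(p^0)\qquad(k=1,2).
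\ee

\begin{Definition}\label{def.sol}
Measurable maps $\rho^k:(0,\infty)\times\mathcal R^k\to[0,\rho_{\max}]$, $k=0,1,2$, form an entropy solution of \eqref{eq.macro} with initial condition $\bar\rho$ if
\be\label{eq.Kru}
\int_0^\infty\!\!\int\Bigl(|\rho^k-c|\phi_t+{\rm sgn}(\rho^k-c)(f(\rho^k)-f(c))\phi_x\Bigr)dxdt+\int|\bar\rho^k-c|\phi(0,x)dx\geq0
\ee
for all $k$, all $c\in\R$ and all nonnegative $\phi\in C_c^\infty([0,\infty)\times\mathcal R^k)$, and if their traces at $x=0$ belong to $\mathcal G$ for a.e.\ $t$.
\end{Definition}

Inequality \eqref{eq.Kru} is the standard way of saying that $\rho^k$ is a Kruzhkov solution with trace $\bar\rho^k$ at $t=0$. We use two known facts, both of which are already needed to state the theorem.

\begin{itemize}
\item \emph{Strong traces} \cite{Pa07}. Under {\bf (H)}, if $\rho^k$ takes values in $[0,\rho_{\max}]$ and satisfies \eqref{eq.Kru}, then $\rho^k(\cdot,x)$ has an essential limit in $L^1_{loc}(0,\infty)$ as $x\to0$ in $\mathcal R^k$.
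\item \emph{Uniqueness} \cite{CFM24}. Problem \eqref{eq.macro} has at most one entropy solution with a given initial condition. A direct verification is included in Remark \ref{rem.unique}.
\end{itemize}

\subsection{Main result}

For each $\ep>0$ we consider a solution of \eqref{eq.X}, where $N$, $T$ and the initial positions depend on $\ep$. Let $x^i(t)=\ep X^i(t/\ep)$. From now on time is scaled: we write $r^i(t)$, $\sigma^i(t)$ for $r^i(t/\ep)$, $\sigma^i(t/\ep)$, and the light has period $\ep T$. The \emph{cell} of vehicle $i$ is the interval $[x^i,x^{\sigma^i})$, and the discrete densities are
$$
\rho^{\ep,k}(t,x)=\sum_{r^i(t)=k}\frac{\ep}{x^{\sigma^i(t)}(t)-x^i(t)}\,\1_{[x^i(t),\,x^{\sigma^i(t)}(t))}(x),\qquad x\in\R,\quad k=0,1,2,
$$
with $\ep/\infty=0$.

\begin{Theorem}\label{thm.main}
Assume {\bf (H)}, $N\ep=O(1)$, and
\be\label{hyp.gap}
X^{\sigma^i(0)}(0)-X^i(0)\geq e_{\min}\qquad\text{for }i=1,\dots,N-1.
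\ee
Assume that $\rho^{\ep,k}(0,\cdot)\to\bar\rho^k$ in $L^1_{loc}(\mathcal R^k)$ for $k=0,1,2$, and that
\be\label{hyp.T}
T\to\infty\qquad\text{and}\qquad\ep T\to0\qquad\text{as }\ep\to0.
\ee
Then $(\rho^{\ep,k})_{k=0,1,2}$ converges in $L^1_{loc}([0,\infty)\times\R)$ to the entropy solution of \eqref{eq.macro} with initial condition $\bar\rho$.
\end{Theorem}

This contains \cite[Theorem 1.4]{Ca25}, since \eqref{hyp.T} holds for $T=\ep^{-\alpha}$ with any $\alpha\in(0,1)$. Three further assumptions of that theorem are not needed: the BV bound on the initial densities, their uniformly compact support, and the monotonicity of $p\mapsto pv'(p)$, where $v(p)=V(1/p)$. As in \cite{Ca25}, the case of a fixed period $T$ is not covered.

\section{Preliminary results}\label{sec.prelim}

Throughout the proofs, $C$ denotes a constant which does not depend on $\ep$, on time, or on the function $g$ in Lemmas \ref{lem.emp} and \ref{lem.consist}.

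\subsection{Distance between vehicles}

Since $V$ is nondecreasing, \eqref{eq.X} gives
\be\label{eq.speed}
0\leq\dot x^i\leq V\bigl((x^{\sigma^i}-x^i)/\ep\bigr),
\ee
with equality on the right unless $i$ is held. A held vehicle moves only while $x^i<-\ep e_{\min}$. Hence a vehicle which is on an incoming road when its light turns red is still there at the instant the light turns green. The next statement is a variant of \cite[Lemma 2.1]{Ca25}.

\begin{Lemma}\label{lem.gap}
If $i\neq N$ and if, at time $t$, vehicle $j$ is ahead of $i$ on the same road, then $x^j(t)-x^i(t)\geq\ep e_{\min}$.
\end{Lemma}

\begin{proof}
Let $d=x^j-x^i$ and let $s\leq t$ be the first time at which both vehicles are on this road. On $[s,t]$ we have $d>0$ and, by \eqref{eq.speed}, $\dot d\geq-V(d/\ep)$. So $d$ cannot decrease while $d\leq\ep e_{\min}$, and it suffices to show that $d(s)\geq\ep e_{\min}$.

If $s=0$, this follows from \eqref{hyp.gap}. If $s>0$, then the road is Road $0$, $x^j(s)>0$, and $i$ reaches the junction at time $s$. Just before $s$, vehicle $j$ is already on Road $0$, so that $\dot x^i\leq V(d/\ep)$. If we had $d(s)<\ep e_{\min}$, vehicle $i$ would be at rest just before $s$, which is absurd.
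\end{proof}

We record two consequences. First,
\be\label{eq.count}
\text{an interval of length $L$ contains at most $2+\rho_{\max}L/\ep$ vehicles of each road.}
\ee
Second, the truncated density $\tilde\rho^{\ep,k}:=(\rho^{\ep,k}\wedge\rho_{\max})\1_{\mathcal R^k}$ can differ from $\rho^{\ep,k}$ only on the cells of vehicle $N$ and of the head of Road $k$. A cell has mass at most $\ep$, so
\be\label{eq.trunc}
\|\rho^{\ep,k}(t,\cdot)-\tilde\rho^{\ep,k}(t,\cdot)\|_{L^1(\R)}\leq2\ep\qquad\text{for all }t\geq0.
\ee
In particular $0\leq\bar\rho^k\leq\rho_{\max}$, and $\rho^{\ep,k}(0,\cdot)\to\bar\rho^k$ in $L^1_{loc}(\R)$.

\subsection{Densities and empirical measures}

\begin{Lemma}\label{lem.emp}
Let $g\in C^1_c(\R)$ and $k\in\{0,1,2\}$. Then, for every $t$ and for a.e.\ $t$ respectively,
$$
\Bigl|\ep\sum_{r^i=k}g(x^i)-\int\rho^{\ep,k}g\Bigr|\leq C\ep\|g'\|_{L^1},\qquad
\Bigl|\ep\sum_{r^i=k}\dot x^ig(x^i)-\int f(\rho^{\ep,k})g\Bigr|\leq C\ep\|g'\|_{L^1}.
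$$
\end{Lemma}

\begin{proof}
Let $i$ be a vehicle of Road $k$ other than the head, and let $I$ be its cell. Then $\int_I\rho^{\ep,k}=\ep$, so that $|\ep g(x^i)-\int_I\rho^{\ep,k}g|\leq\ep\int_I|g'|$. Moreover $f(\rho^{\ep,k})=\dot x^i\rho^{\ep,k}$ on $I$. We sum over these disjoint cells. The head contributes at most $C\ep\|g\|_\infty\leq C\ep\|g'\|_{L^1}$ to each term.
\end{proof}

\section{Entropy estimates and compactness on a line}\label{sec.line}

\subsection{An exact entropy inequality}\label{subsec.overlap}

Fix $k\in\{1,2\}$ and $c\in(0,\rho_{\max}]$; constants may depend on $c$. We view Roads $k$ and $0$ as one line. Let $z_1<\dots<z_n$ be the positions of its vehicles at time $t$, and set $z_{n+1}=\infty$, $d_j=z_{j+1}-z_j$ and $v_j=V(d_j/\ep)$. The density on the line is
$$
\hat\rho^{\ep,k}:=\rho^{\ep,k}+\rho^{\ep,0}=\sum_j\frac{\ep}{d_j}\1_{[z_j,z_{j+1})}.
$$
The spacing and the velocity of a uniform traffic of density $c$ are
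$$
\ell=\ep/c\qquad\text{and}\qquad w=V(1/c)=f(c)/c.
$$
Imagine that the $j$-th vehicle occupies the interval $[z_j-\ell,z_j]$. It overlaps its leader when $j$ belongs to $J=J(t):=\{j:\ d_j<\ell\}$, that is, when the density in its cell exceeds $c$. We define the overlap $E$ and its flux $F$ by
$$
E(t,\cdot)=c\sum_{j\in J}\1_{[z_{j+1}-\ell,\,z_j]},\qquad F(t,\cdot)=wE(t,\cdot)-c\sum_{j\in J}(w-v_j)\1_{[z_j-\ell,\,z_j]}.
$$
Let us first check that $(E,F)$ is weakly close to the entropy pair \eqref{def.entropy}.

\begin{Lemma}\label{lem.consist}
For every $t\geq0$ and $g\in C^1_c(\R)$,
$$
\Bigl|\int\bigl(E-\eta_c(\hat\rho^{\ep,k})\bigr)g\,dx\Bigr|+\Bigl|\int\bigl(F-q_c(\hat\rho^{\ep,k})\bigr)g\,dx\Bigr|\leq C\ep\|g'\|_{L^1}.
$$
\end{Lemma}

\begin{proof}
As $f(\ep/d_j)=\ep v_j/d_j$, the two differences are $\sum_{j\in J}A_j$ and $\sum_{j\in J}B_j$, where
\begin{align*}
A_j&=c\1_{[z_{j+1}-\ell,z_j]}-\Bigl(\frac{\ep}{d_j}-c\Bigr)\1_{[z_j,z_{j+1})},\\
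B_j&=cw\1_{[z_{j+1}-\ell,z_j]}-c(w-v_j)\1_{[z_j-\ell,z_j]}-\Bigl(\frac{\ep v_j}{d_j}-cw\Bigr)\1_{[z_j,z_{j+1})}.
\end{align*}
The interval $[z_{j+1}-\ell,z_j]$ has length $\ell-d_j$, and $c\ell=\ep$. Hence $A_j$ and $B_j$ have zero integral and $L^1$ norm at most $C\ep$. They are supported in $I_j=[z_j-\ell,z_j+\ell]$. Subtracting $g(z_j)$ from $g$, we get
$$
\Bigl|\int A_jg\Bigr|+\Bigl|\int B_jg\Bigr|\leq C\ep\int_{I_j}|g'|.
$$
By \eqref{eq.count}, a point belongs to at most $4+4\rho_{\max}/c$ of the intervals $I_j$. The result follows by summation.
\end{proof}

\begin{Proposition}[Overlap inequality]\label{prop.overlap}
Let $[a,b)$ be a phase and let $\psi\in C^1([a,b]\times\R)$ be nonnegative. If the phase is red for Road $k$, assume that $\psi(t,x)=0$ for $|x|\leq2\ell$. Then
$$
\Bigl[\int E\psi\,dx\Bigr]_{t=a}^{t=b}\leq\int_a^b\!\!\int(E\psi_t+F\psi_x)\,dxdt.
$$
\end{Proposition}

\begin{proof}
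\emph{Green phase.} The line carries the same vehicles throughout $[a,b]$, and $\dot z_j=v_j$. Set $\beta_j=w-\dot z_j$. Since $V$ is nondecreasing,
\be\label{eq.sign}
\beta_j=w-v_j\geq0\quad\text{if }j\in J,\qquad\beta_j\leq0\quad\text{if }j\notin J.
\ee
The map $t\mapsto\int E\psi=c\sum_{j<n}\int_{z_j-(\ell-d_j)^+}^{z_j}\psi$ is Lipschitz continuous. Omitting the time variable, we have a.e.
\begin{align*}
\frac{d}{dt}\int E\psi-\int E\psi_t&=c\sum_{j\in J}\bigl(\dot z_j\psi(z_j)-\dot z_{j+1}\psi(z_{j+1}-\ell)\bigr)\\
&=w\int E\psi_x+c\sum_{j\in J}\bigl(\beta_{j+1}\psi(z_{j+1}-\ell)-\beta_j\psi(z_j)\bigr).
\end{align*}
By \eqref{eq.sign} and because $\psi\geq0$,
$$
\sum_{j\in J}\beta_{j+1}\psi(z_{j+1}-\ell)\leq\sum_{j=1}^n\beta_j^+\psi(z_j-\ell)=\sum_{j\in J}\beta_j\psi(z_j-\ell).
$$
Therefore
$$
\frac{d}{dt}\int E\psi-\int E\psi_t\leq w\int E\psi_x-c\sum_{j\in J}(w-v_j)\bigl(\psi(z_j)-\psi(z_j-\ell)\bigr)=\int F\psi_x.
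$$

\emph{Red phase.} There are two differences. First, finitely many vehicles from the other road are inserted at $x=0$. An insertion changes $E$ only in $[-\ell,0]$, where $\psi$ vanishes. So $\int E\psi$ is still continuous on $[a,b]$, and it suffices to compute between two insertions.

Second, \eqref{eq.sign} has to be reconsidered for the held vehicle, say the $j$-th. If $z_j\geq-\ell$, then $\psi(z_j)=\psi(z_j-\ell)=0$ and $\beta_j$ plays no role above. If $z_j<-\ell$, then $d_j\geq-z_j>\ell$ and $\dot z_j=V(-z_j/\ep)\geq w$, so \eqref{eq.sign} holds. In both cases the computation is unchanged.
\end{proof}

\subsection{A compactness result in $L^1$}

We follow the strategy of \cite[Proposition 3.6]{Ca25}, which combines a viscosity argument for the function counting the vehicles (in the spirit of \cite{FSZ18}) with the concavity of $f$. Only the subsolution half is needed here, because the entropy condition will come from Proposition \ref{prop.overlap}.

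Let $\mathcal I^0=\{1,\dots,N\}$ and, for $k=1,2$, let $\mathcal I^k=\{i:\ r^i(0)=k\}$. A vehicle whose position lies in the open half-line $\mathcal R^k$ is on Road $k$ if and only if it belongs to $\mathcal I^k$.

\begin{Proposition}\label{prop.compact}
Let $k\in\{0,1,2\}$. Every sequence $\ep\to0$ has a subsequence along which $\rho^{\ep,k}$ converges in $L^1_{loc}([0,\infty)\times\R)$. The limit takes values in $[0,\rho_{\max}]$ and vanishes for $x\notin\mathcal R^k$.
\end{Proposition}

\begin{proof}
On $\Omega=(0,\infty)\times\mathcal R^k$, define
$$
u^\ep(t,x)=\ep\,\#\{i\in\mathcal I^k:\ x^i(t)\leq x\}.
$$
These functions are uniformly bounded, upper semicontinuous, nondecreasing in $x$ and nonincreasing in $t$. By \eqref{eq.count} and the bound on the velocities,
$$
|u^\ep(t,x)-u^\ep(s,y)|\leq C(|t-s|+|x-y|+\ep).
$$
By Ascoli's argument, a subsequence converges locally uniformly to a Lipschitz continuous map $u$. In $\Omega$ we have $\partial_xu^\ep=\ep\sum_{r^i=k}\delta_{x^i}$ and $\partial_tu^\ep=-\ep\sum_{r^i=k}\dot x^i\delta_{x^i}$. So Lemma \ref{lem.emp} and \eqref{eq.trunc} give
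\be\label{eq.weak}
\tilde\rho^{\ep,k}\rightharpoonup u_x\quad\text{and}\quad f(\tilde\rho^{\ep,k})\rightharpoonup-u_t\qquad\text{weakly-$*$ in }L^\infty(\Omega).
\ee
In particular $0\leq u_x\leq\rho_{\max}$.

\medskip
\noindent{\it Step 1: $u_t+f(u_x)\leq0$ a.e.\ in $\Omega$.} Let $(\bar t,\bar x)$ be a point of differentiability of $u$ and let $p=u_x(\bar t,\bar x)$. As $u_t\leq0$ and $f(0)=0$, we may assume that $p>0$. There is a $C^1$ function $\varphi$ such that $u-\varphi$ has a strict local maximum at $(\bar t,\bar x)$; this holds at any point of differentiability of a continuous function \cite[Section 10.1.2]{Ev10}. Then $u^\ep-\varphi$ has a local maximum at some point $(t_\ep,x_\ep)\to(\bar t,\bar x)$, which is a maximum over a fixed neighborhood of $(\bar t,\bar x)$.

For $\ep$ small, $\varphi_x(t_\ep,x_\ep)>0$. Thus $u^\ep(t_\ep,\cdot)$ is not constant near $x_\ep$, and $x_\ep=x^i(t_\ep)$ for some vehicle $i$ of Road $k$. For every small $\delta>0$,
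$$
u^\ep(t_\ep,x_\ep+\delta)-u^\ep(t_\ep,x_\ep)\to u(\bar t,\bar x+\delta)-u(\bar t,\bar x)>0.
$$
Hence $i$ is not the head of its road, and the distance $d_\ep$ to its leader at time $t_\ep$ tends to $0$. Comparing the values of $u^\ep-\varphi$ at these two vehicles, we find
$$
\ep\leq\varphi(t_\ep,x_\ep+d_\ep)-\varphi(t_\ep,x_\ep)=(p+o(1))\,d_\ep,
$$
so that $\liminf d_\ep/\ep\geq1/p$. For $t$ near $t_\ep$, the trajectory $x^i$ is $C^1$ and $u^\ep(t,x^i(t))$ is constant. Therefore $t\mapsto\varphi(t,x^i(t))$ has a local minimum at $t_\ep$, and
$$
\varphi_t(t_\ep,x_\ep)+\varphi_x(t_\ep,x_\ep)V(d_\ep/\ep)=0.
$$
Letting $\ep\to0$ gives $-u_t(\bar t,\bar x)\geq pV(1/p)=f(p)$.

\medskip
\noindent{\it Step 2: Strong convergence.} Let $K\subset\Omega$ be bounded and measurable. By {\bf (H)} and \eqref{eq.weak},
$$
\kappa\int_K|\tilde\rho^{\ep,k}-u_x|^2\leq\int_K\Bigl(f(u_x)+f'(u_x)(\tilde\rho^{\ep,k}-u_x)-f(\tilde\rho^{\ep,k})\Bigr)\longrightarrow\int_K\bigl(f(u_x)+u_t\bigr).
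$$
The limit is nonpositive by Step 1. Thus $\tilde\rho^{\ep,k}\to u_x$ in $L^2(K)$, and we conclude by \eqref{eq.trunc}.
\end{proof}

\section{Proof of the main result}\label{sec.proof}

We fix a smooth even function $\chi$, nondecreasing on $[0,\infty)$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $h>0$ we write $\chi_h(x)=\chi(x/h)$.

\subsection{An approximate entropy inequality across the junction}

Here is the discrete form of \eqref{eq.key}. We denote by $S^{\ep,k}\subset[0,\infty)$ the union of the phases which are red for Road $k$.

\begin{Proposition}\label{prop.source}
Let $k\in\{1,2\}$, $c\in(0,\rho_{\max}]$, and let $\phi\in C_c^\infty([0,\infty)\times\R)$ be nonnegative. There is a constant $C$, depending on $c$ and $\phi$, such that, for $\ep$ small,
\begin{multline*}
\int_0^\infty\!\!\int\bigl(\eta_c(\hat\rho^{\ep,k})\phi_t+q_c(\hat\rho^{\ep,k})\phi_x\bigr)dxdt+\int\eta_c(\hat\rho^{\ep,k}(0,x))\phi(0,x)dx\\
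+f^-(c)\int_{S^{\ep,k}}\phi(t,0)dt\;\geq\;-\frac{C}{\sqrt T}.
\end{multline*}
\end{Proposition}

\begin{proof}
Write $\eta=\eta_c(\hat\rho^{\ep,k})$, $q=q_c(\hat\rho^{\ep,k})$ and $h=\ep\sqrt T$. By \eqref{hyp.T}, for $\ep$ small we have $\max(\ep,2\ell)\leq h\leq\ep T\leq1$.

Let $[a,b)$ be a phase, so that $b-a\leq\ep T$. We apply Proposition \ref{prop.overlap} with $\psi=\phi$ if the phase is green for Road $k$, and with $\psi=\chi_h\phi$ if it is red. In both cases, at each time,
$$
\|\psi_x\|_{L^1(\R)}+\|\psi_{tx}\|_{L^1(\R)}\leq C,\qquad\|\psi_{xx}\|_{L^1(\R)}\leq C/h.
$$
By Lemma \ref{lem.consist}, replacing $(E,F)$ by $(\eta,q)$ costs at most $C\ep(1+\ep T/h)=C(\ep+h)$. Hence
\be\label{eq.phase}
\Bigl[\int\eta\psi\,dx\Bigr]_a^b\leq\int_a^b\!\!\int(\eta\psi_t+q\psi_x)\,dxdt+Ch.
\ee

Suppose that the phase is red, so that $\psi_x=\chi_h\phi_x+\chi_h'\phi$. The function $\chi_h'$ is nonpositive with integral $-1$ on $[-2h,0]$, nonnegative with integral $1$ on $[0,2h]$, and zero elsewhere. So \eqref{eq.osc} gives
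$$
\int q\chi_h'\phi\,dx\leq f(c)\int_{-2h}^0|\chi_h'|\phi\,dx+(f^-(c)-f(c))\int_0^{2h}\chi_h'\phi\,dx\leq f^-(c)\phi(t,0)+Ch.
$$
In all the other terms of \eqref{eq.phase} we can replace $\chi_h$ by $1$ at a cost $Ch$, because $\int_{-2h}^{2h}(\eta+|q|)dx\leq Ch$ at every time, by \eqref{eq.trunc} and \eqref{eq.osc}.

Thus, for a phase of either color,
$$
\Bigl[\int\eta\phi\,dx\Bigr]_a^b\leq\int_a^b\!\!\int(\eta\phi_t+q\phi_x)\,dxdt+f^-(c)\int_{[a,b)\cap S^{\ep,k}}\phi(t,0)dt+Ch.
$$
We add these inequalities over consecutive phases, from $t=0$ until the support of $\phi$ is exhausted. The left-hand sides telescope. There are at most $C/(\ep T)$ phases, so the total error is at most $Ch/(\ep T)=C/\sqrt T$.
\end{proof}

\subsection{Identification of the germ}

\begin{Lemma}\label{lem.germ}
Let $(p^0,p^1,p^2)\in[0,\rho_{\max}]^3$ satisfy $f(p^0)=f(p^1)+f(p^2)$ and
\be\label{eq.jump}
q_c(p^0)-q_c(p^k)\leq(1-\theta^k)f^-(c)\qquad\text{for }k=1,2\text{ and }c\in[0,\rho_{\max}].
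\ee
Then $(p^0,p^1,p^2)\in\mathcal G$.
\end{Lemma}

\begin{proof}
Take first $c=0$. As $q_0=f$, we obtain $f(p^{3-k})=f(p^0)-f(p^k)\leq\theta^{3-k}\max f$ for $k=1,2$.

Next let $c$ be the maximum point of $f$ on $[p^0,\rho_{\max}]$. Then $f(c)=f^-(c)=f^-(p^0)$ and $q_c(p^0)=0$. So \eqref{eq.jump} reads $f(c)-f(p^k\vee c)\leq(1-\theta^k)f(c)$, and therefore
$$
f^-(p^k)\geq f(p^k\vee c)\geq\theta^kf(c)=\theta^kf^-(p^0).
$$
These are the conditions \eqref{def.G}.
\end{proof}

\subsection{Proof of the convergence}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.compact} and the uniqueness of the entropy solution, it suffices to show that any limit $(\rho^0,\rho^1,\rho^2)$ of the densities in $L^1_{loc}([0,\infty)\times\R)$, along a sequence $\ep\to0$, satisfies Definition \ref{def.sol}.

\medskip
\noindent{\it Step 1: Conservation of mass.} For $\phi\in C_c^\infty([0,\infty)\times\R)$, set
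$$
M^k(\phi)=\int_0^\infty\!\!\int\bigl(\rho^k\phi_t+f(\rho^k)\phi_x\bigr)dxdt+\int\bar\rho^k\phi(0,x)dx.
$$
Each vehicle satisfies $\int_0^\infty(\phi_t+\dot x^i\phi_x)(t,x^i(t))dt+\phi(0,x^i(0))=0$. We multiply by $\ep$, sum over all vehicles, and pass to the limit with Lemma \ref{lem.emp}. This gives
\be\label{eq.mass}
M^0(\phi)+M^1(\phi)+M^2(\phi)=0.
\ee
If $\phi$ is supported in $[0,\infty)\times\mathcal R^k$, summing over $\mathcal I^k$ gives in the same way $M^k(\phi)=0$.

\medskip
\noindent{\it Step 2: Entropy inequalities.} Let $k\in\{1,2\}$ and $\hat\rho^k=\rho^k+\rho^0$, which equals $\rho^k$ for $x<0$ and $\rho^0$ for $x>0$. Since $\ep T\to0$, the indicator function of $S^{\ep,k}$ converges weakly-$*$ to $1-\theta^k$. Since $T\to\infty$, Proposition \ref{prop.source} yields, for $c\in(0,\rho_{\max}]$ and $\phi\geq0$,
\begin{multline}\label{eq.limit}
\int_0^\infty\!\!\int\bigl(\eta_c(\hat\rho^k)\phi_t+q_c(\hat\rho^k)\phi_x\bigr)dxdt+\int\eta_c(\bar\rho^k+\bar\rho^0)\phi(0,x)dx\\
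+(1-\theta^k)f^-(c)\int_0^\infty\phi(t,0)dt\geq0.
\end{multline}
The last term vanishes when $\phi$ is supported in a single road. Moreover
$$
|p-c|=2\eta_c(p)-(p-c),\qquad{\rm sgn}(p-c)(f(p)-f(c))=2q_c(p)-(f(p)-f(c)).
$$
So \eqref{eq.limit} and Step 1 imply \eqref{eq.Kru} on each of the three roads for $c\in(0,\rho_{\max}]$. For the other values of $c$, \eqref{eq.Kru} follows from Step 1 alone. In particular the strong traces $p^0(t)$, $p^1(t)$, $p^2(t)$ at $x=0$ exist.

\medskip
\noindent{\it Step 3: The junction condition.} Take $\phi(t,x)=\xi(t)(1-\chi_\delta(x))$ in \eqref{eq.mass} and \eqref{eq.limit}, where $\xi\in C_c^\infty(0,\infty)$ is nonnegative. Letting $\delta\to0$, we obtain
\begin{gather*}
\int_0^\infty\bigl(f(p^1)+f(p^2)-f(p^0)\bigr)\xi\,dt=0,\\
\int_0^\infty\bigl(q_c(p^k)-q_c(p^0)+(1-\theta^k)f^-(c)\bigr)\xi\,dt\geq0.
\end{gather*}
Hence, for a.e.\ $t$, the traces satisfy $f(p^0)=f(p^1)+f(p^2)$, as well as \eqref{eq.jump} for all rational $c\in(0,\rho_{\max}]$. By continuity in $c$, \eqref{eq.jump} holds on the whole of $[0,\rho_{\max}]$. Lemma \ref{lem.germ} shows that the traces belong to $\mathcal G$ for a.e.\ $t$.
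\end{proof}

\begin{Remark}\label{rem.unique}\rm
The only result of \cite{CFM24} used above is the uniqueness for \eqref{eq.macro}, and it can be checked directly. For $P,\bar P\in\mathcal G$, set $\Delta^k=f(p^k)-f(\bar p^k)$ and
$$
D=\sum_{k=1,2}{\rm sgn}(p^k-\bar p^k)\Delta^k-{\rm sgn}(p^0-\bar p^0)\Delta^0.
$$
When Kruzhkov's $L^1$ estimates \cite{Kr70} for two solutions are added over the three roads, the junction contributes $-D$, evaluated at the traces, to the growth of their $L^1$ distance. As in \cite{AKR11}, uniqueness therefore follows from $D\geq0$.

By symmetry we may assume that $p^0\leq\bar p^0$. Since $\Delta^0=\Delta^1+\Delta^2$, $D$ is then twice the sum of the $\Delta^k$ over those $k\in\{1,2\}$ for which $p^k>\bar p^k$. Suppose that $D<0$, with for instance $p^1>\bar p^1$ and $\Delta^1<0$. Then $p^1$ lies on the decreasing part of $f$, so
$$
\theta^1f^-(\bar p^0)\leq\theta^1f^-(p^0)\leq f^-(p^1)=f(p^1)<f(\bar p^1)\leq\theta^1\max f.
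$$
Thus $p^0$ also lies on the decreasing part of $f$, which gives $\Delta^0\geq0$ and $\Delta^2>0$. If $p^2>\bar p^2$, then $D=2\Delta^0\geq0$, which is excluded. So $p^2<\bar p^2$, and $f(\bar p^2)=f^-(\bar p^2)\geq\theta^2f^-(\bar p^0)$. Adding $f(\bar p^1)>\theta^1f^-(\bar p^0)$, we get $f(\bar p^0)>f^-(\bar p^0)$, a contradiction.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ACC26} F. Ancona, P. Cardaliaguet and A. Cesaroni, On micro-macro derivation of traffic flow models with $(A,B)$-connection and its stability. Preprint, arXiv:2610.21519 (2026).

\bibitem{AKR11} B. Andreianov, K. H. Karlsen and N. H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 27--86.

\bibitem{Ca25} P. Cardaliaguet, A microscopic derivation of a traffic flow model on a junction with two entry lines. \emph{ESAIM Math. Model. Numer. Anal.} 59 (2025), 2021--2054. arXiv:2409.01047.

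\bibitem{CF24} P. Cardaliaguet and N. Forcadel, Microscopic derivation of a traffic flow model with a bifurcation. \emph{Arch. Ration. Mech. Anal.} 248 (2024). arXiv:2111.07619.

\bibitem{CFM24} P. Cardaliaguet, N. Forcadel and R. Monneau, A class of germs arising from homogenization in traffic flow on junctions. \emph{J. Hyperbolic Differ. Equ.} 21 (2024). arXiv:2311.11709.

\bibitem{CG07} R. M. Colombo and P. Goatin, A well posed conservation law with a variable unilateral constraint. \emph{J. Differential Equations} 234 (2007), 654--675.

\bibitem{DFR15} M. Di Francesco and M. D. Rosini, Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit. \emph{Arch. Ration. Mech. Anal.} 217 (2015), 831--871.

\bibitem{Ev10} L. C. Evans, \emph{Partial Differential Equations}, 2nd edition. American Mathematical Society, 2010.

\bibitem{FSZ18} N. Forcadel, W. Salazar and M. Zaydan, Specified homogenization of a discrete traffic model leading to an effective junction condition. \emph{Commun. Pure Appl. Anal.} 17 (2018), 2173--2206.

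\bibitem{HR18a} H. Holden and N. H. Risebro, The continuum limit of Follow-the-Leader models --- a short proof. \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 715--722.

\bibitem{HR18b} H. Holden and N. H. Risebro, Follow-the-Leader models can be viewed as a numerical approximation to the Lighthill--Whitham--Richards model for traffic flow. \emph{Netw. Heterog. Media} 13 (2018), 409--421.

\bibitem{Kr70} S. N. Kruzhkov, First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Pa07} E. Yu. Panov, Existence of strong traces for quasi-solutions of multidimensional conservation laws. \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 729--770.

\end{thebibliography}

\end{document}
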